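\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fin}{\operatorname{Fin}}

\begin{document}

\title{Set mappings on 4-tuples by domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35}
\keywords{Combinatorial set theory, Set mappings, Forcing}

\begin{abstract}
We give a short proof of the theorem of Mohsenipour and Shelah on set mappings generated by functions on pairs, and of their bound on free sets for 4-tuples. Our forcing does not mention set mappings. It dominates a given function on finite sets by a function on pairs, it is ordered by reverse inclusion, and it inherits its chain condition from Cohen forcing. One extension serves all arities and has the required cardinal arithmetic without further forcing.
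\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorems of Mohsenipour--Shelah \cite{MS}. A \emph{set mapping} is a function $f\colon[\lambda]^k\to[\lambda]^{<\mu}$ whose value at each $k$-element set is disjoint from that set. A set $H\subseteq\lambda$ is \emph{free} if it is disjoint from $f(a)$ whenever $a\in[H]^k$. By a theorem of Kuratowski and Sierpi\'nski, $\mu^{+k}$ is the least $\lambda$ at which a free set with $k+1$ elements is guaranteed. At that cardinal there are free sets of every finite size if $k=2$ (Hajnal and M\'at\'e \cite{HM}) or $k=3$ (Hajnal), and under GCH there are infinite ones for every $k$ (Erd\H{o}s and Hajnal); see \cite{EHMR}. Komj\'ath and Shelah \cite{KS} showed that the ZFC results stop at $k=3$. For regular $\mu$ they forced a set mapping on $[\mu^{+n}]^4$ with no free set of a certain finite size $t_n$, which has tower growth in $n$. Mohsenipour and Shelah replaced $t_n$ by the least number $s_n$ such that $s_n\to(5)^3_{3^{n+1}}$, whose growth is at most triple exponential. Their main theorem provides $n+1$ functions on pairs which generate a set mapping of order $\mu$, and the bound follows by Ramsey's theorem.

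Both \cite{KS} and \cite{MS} lower the order of a set mapping one cardinal at a time. The shortest earlier form of this step that we know is the referee's variant sketched in \cite{MS} after Theorem 2.5. (We use the numbering of the arXiv version.) There, as in the original proof, the ordering of the forcing carries a promise: the value of the new mapping at an old tuple never gains an element. Two conditions which agree as functions may therefore be incompatible. To prove the chain condition, one has to thin out a $\Delta$-system using the previous set mapping and the bound on its order, and then check that the amalgam keeps all the promises.

We replace this step by a statement about an arbitrary function $c$ from the finite subsets of $\lambda$ to $\kappa$. One can force a function $\rho\colon[\lambda]^2\to\kappa$ such that
\[
c(b)\leq\max\bigl\{\rho\{x,y\}:\{x,y\}\in[b]^2\bigr\}\qquad(2\leq|b|<\omega).
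\]
The conditions are just the small pieces of such a function, and there are no promises. Two of them are compatible exactly when they agree as functions, so the chain condition is that of Cohen forcing. Set mappings enter only afterwards, through the single inequality (\ref{key}). We also need neither the two restriction lemmas of \cite{MS}, nor its separate case $n=1$, nor the additional Cohen forcing by which it fixes the value of $2^\mu$.

In Section 2 we prove this domination lemma and deduce Theorems 2.5 and 2.7 of \cite{MS}, the former for all arities in one extension. In Section 3 we recover the application to triples. The downward induction comes from \cite{KS}. Generated set mappings, the assignment of large values to new pairs in an amalgam, and the three types of triples come from \cite{MS}. Enumerating the values of a set mapping is the familiar device of Kuratowski and Sierpi\'nski. Our contribution is the reduction to Lemma \ref{dom}, of which we know no earlier statement. Apart from Ramsey's theorem we use only textbook facts on forcing \cite{Jech,Kunen}.

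\medskip
\noindent\textbf{Notation.} We write $\Fin(s)$ for the family of finite subsets of $s$ with at least two elements. If $\rho$ is an ordinal-valued function on $[s]^2$ and $b\in\Fin(s)$, then $\hat\rho(b)$ is the largest value of $\rho$ on $[b]^2$. A forcing is $(<\kappa)$-complete if its decreasing sequences of length less than $\kappa$ have lower bounds. The relation $m\to(5)^3_r$ says that each coloring of the triples of an $m$-element set with $r$ colors is constant on the triples of some 5-element set. Regular cardinals are infinite.

\section{The Main Theorems}

We need one definition and one lemma.

\begin{definition}
Let $\Gamma$ be a set of ordinal-valued functions on $[\lambda]^2$. For $a\in\Fin(\lambda)$ put
\[
F_\Gamma(a)=\bigl\{x\in\lambda\setminus a:\hat\rho(a\cup\{x\})=\hat\rho(a)\text{ for all }\rho\in\Gamma\bigr\}.
\]
For $k\geq2$, the restriction of $F_\Gamma$ to $[\lambda]^k$ is said to be $k$-generated by $\Gamma$.
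\end{definition}

This is the notion of \cite[Definition 2.1]{MS}, since the equation says that each $\rho\{x,\gamma\}$ with $\gamma\in a$ is bounded by a value of $\rho$ on $[a]^2$.

\begin{lemma}\label{dom}
Let $\kappa=\kappa^{<\kappa}$ be regular, let $\lambda>\kappa$ be a cardinal, and let $c\colon\Fin(\lambda)\to\kappa$. Let $\mathbb{Q}_c$ consist of the functions $q\colon[s]^2\to\kappa$, with $s\in[\lambda]^{<\kappa}$, such that
\[
c(b)\leq\hat q(b)\quad\text{for all }b\in\Fin(s),
\]
ordered by reverse inclusion. Then:
\begin{itemize}
\item[(a)] $\mathbb{Q}_c$ is closed under unions of decreasing sequences of length less than $\kappa$ and has the $\kappa^+$-c.c., so it collapses no cardinal;
\item[(b)] $\mathbb{Q}_c$ adds $\rho\colon[\lambda]^2\to\kappa$ with $c\leq\hat\rho$, and forces $2^\kappa\geq\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Closure under unions holds because $\kappa$ is regular and each requirement concerns a finite set. The rest follows from one observation.

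\medskip
\emph{Claim.} Let $p$ and $q$ be conditions, with domains $[s]^2$ and $[t]^2$, such that $p\cup q$ is a function. If the remaining pairs from $s\cup t$ are given any sufficiently large values in $\kappa$, the result is a condition.

\medskip
\emph{Proof of Claim.} By regularity, $c$ is bounded on $\Fin(s\cup t)$ by some $\theta<\kappa$. Use any values in $[\theta,\kappa)$. A set $b\in\Fin(s\cup t)$ either lies in $s$, or lies in $t$, or contains a point of $s\setminus t$ and a point of $t\setminus s$. In the last case it contains a pair of value at least $\theta\geq c(b)$. This proves the Claim.

\medskip
Among any $\kappa^+$ functions into $\kappa$, each of size less than $\kappa$, there are two which agree on their common domain. This is the chain condition of Cohen forcing \cite[VII, Lemma 6.10]{Kunen}: the domains contain a $\Delta$-system of size $\kappa^+$, and there are at most $\kappa$ functions on its root. With the Claim, this gives (a).

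Taking $t=\{\xi\}$ and $q=\emptyset$ in the Claim, we can add any new point $\xi$ to a condition, and choose the new values freely from a final segment of $\kappa$. Hence the union $\rho$ of the generic filter is defined on all of $[\lambda]^2$, and $c\leq\hat\rho$. Given distinct $\alpha,\beta\in\lambda\setminus\kappa$, we can add $\alpha$ and $\beta$ to any condition, and then add a new $\xi<\kappa$ with different values at $\{\xi,\alpha\}$ and $\{\xi,\beta\}$. So the functions $\langle\rho\{\xi,\alpha\}:\xi<\kappa\rangle$, for $\alpha\in\lambda\setminus\kappa$, are distinct. Thus $2^\kappa=\kappa^\kappa\geq\lambda$ in the extension.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{MS}}]\label{main}
Let $\mu=\mu^{<\mu}$ be regular, let $n<\omega$ and $\lambda=\mu^{+n}$, and suppose that $2^{\mu^{+l}}=\mu^{+(l+1)}$ for all $l<n$. Some $(<\mu)$-complete, cardinal preserving forcing $\mathbb{P}_n$ of cardinality $\lambda$ forces the following.
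\begin{itemize}
\item[(i)] There is $\Gamma=\{\rho_0,\dots,\rho_n\}$, with $\rho_i\colon[\lambda]^2\to\mu^{+(n-i)}$, such that $|F_\Gamma(a)|<\mu$ for all $a\in\Fin(\lambda)$. So for every $k\geq2$ the mapping $k$-generated by $\Gamma$ takes its values in $[\lambda]^{<\mu}$.
\item[(ii)] $2^{\mu^{+l}}=\lambda$ for all $l<n$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\kappa_i=\mu^{+(n-i)}$. The hypotheses give $\kappa_i^{<\kappa_i}=\kappa_i$ for all $i\leq n$, and in particular $\lambda^{<\lambda}=\lambda$. By induction on $i\leq n$ we find a $(<\kappa_i)$-complete, $\lambda$-c.c., cardinal preserving forcing $\mathbb{R}_i$ of cardinality $\lambda$, and in its extension functions $\rho_j\colon[\lambda]^2\to\kappa_j$ $(j\leq i)$, such that $F_i=F_{\{\rho_0,\dots,\rho_i\}}$ satisfies
\[
|F_i(a)|<\kappa_i\quad\text{for all }a\in\Fin(\lambda).
\]
Then $\mathbb{P}_n=\mathbb{R}_n$ forces (i).

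For $i=0$ let $\rho_0\{x,y\}=\max\{x,y\}$, so that $F_0(a)\subseteq\max a$. No forcing is needed, and we take for $\mathbb{R}_0$ the chain $(\lambda,\geq)$.

Now let $i<n$ and $\kappa=\kappa_{i+1}$, and work in $V^{\mathbb{R}_i}$. By completeness we still have $\kappa^{<\kappa}=\kappa$. Since $\kappa_i=\kappa^+$, we can choose injections $e_a\colon F_i(a)\to\kappa$. For $b\in\Fin(\lambda)$ let $c(b)$ be the largest of the finitely many ordinals $e_a(x)$ with $x\in F_i(a)$ and $a\cup\{x\}=b$, or $0$ if there are none. Force with $\mathbb{Q}_c$ and call the generic function $\rho_{i+1}$. If $x\in F_{i+1}(a)$, then $x\in F_i(a)$ and
\begin{equation}\label{key}
e_a(x)\leq c(a\cup\{x\})\leq\hat\rho_{i+1}(a\cup\{x\})=\hat\rho_{i+1}(a).
\end{equation}
So $e_a$ injects $F_{i+1}(a)$ into the ordinal $\hat\rho_{i+1}(a)+1<\kappa$, as required.

The iteration $\mathbb{R}_i*\dot{\mathbb{Q}}_c$ preserves cardinals and has the $\lambda$-c.c., because both steps do and $\lambda$ is regular. By the completeness of $\mathbb{R}_i$, all conditions of $\mathbb{Q}_c$ belong to $V$. Hence the pairs $(r,\check q)$ with $q\in V$ and $r\Vdash\check q\in\dot{\mathbb{Q}}_c$ are dense in the iteration. Let $\mathbb{R}_{i+1}$ be the set of these pairs. It has cardinality $\lambda$, as $\lambda^{<\kappa}=\lambda$. It is $(<\kappa)$-complete: take a lower bound in the first coordinate and the union in the second. This completes the induction.

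For (ii) we may assume $n>0$. The last step forces $2^\mu\geq\lambda$, by Lemma \ref{dom}(b). On the other hand, $\mathbb{P}_n$ has cardinality $\lambda$ and the $\lambda$-c.c., so for $\nu<\lambda$ there are at most $(\lambda^{<\lambda})^\nu=\lambda$ nice names for subsets of $\nu$. Thus $2^\nu=\lambda$ in the extension whenever $\mu\leq\nu<\lambda$.
\end{proof}

To bound the free sets we classify triples as in \cite{MS}.

\begin{definition}
Let $\rho$ be an ordinal-valued function on $[\lambda]^2$ and let $\alpha<\beta<\gamma<\lambda$. The triple $\{\alpha,\beta,\gamma\}$ selects the first pair in the list
\[
\{\alpha,\gamma\},\qquad\{\beta,\gamma\},\qquad\{\alpha,\beta\}
\]
at which $\rho$ has the value $\hat\rho(\{\alpha,\beta,\gamma\})$. Its $\rho$-type is the position, $1$, $2$ or $3$, of that pair in the list.
\end{definition}

\begin{lemma}\label{types}
Let $b=\{\alpha_1<\dots<\alpha_m\}$, $m\geq3$, and suppose that all triples from $b$ have the same $\rho$-type. Let $u$ be $\{\alpha_1,\alpha_m\}$, $\{\alpha_{m-1},\alpha_m\}$ or $\{\alpha_1,\alpha_2\}$ according as this type is $1$, $2$ or $3$. Then $\hat\rho(b)=\rho(u)$.
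\end{lemma}

\begin{proof}
Every triple from $b$ containing $u$ selects $u$, so $\rho(v)\leq\rho(u)$ for each $v\in[b]^2$ which meets $u$. If $v$ is disjoint from $u$, take $z\in u$. The triple $v\cup\{z\}$ selects a pair $w$ containing $z$, so $\rho(v)\leq\rho(w)\leq\rho(u)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.7]{MS}}]\label{four}
Under the hypotheses of Theorem \ref{main}, let $s_n$ be least such that $s_n\to(5)^3_{3^{n+1}}$. Then $\mathbb{P}_n$ forces that some set mapping $F\colon[\lambda]^4\to[\lambda]^{<\mu}$ has no free set with $s_n$ elements.
\end{theorem}

\begin{proof}
Let $F$ be 4-generated by the set $\Gamma$ of Theorem \ref{main}, and let $A\subseteq\lambda$ have $s_n$ elements. Color each triple from $A$ by the sequence of its $\rho_i$-types, $i\leq n$. There are at most $3^{n+1}$ colors, so $A$ has a homogeneous subset $b=\{\alpha_1<\dots<\alpha_5\}$. By Lemma \ref{types}, each $\rho_i$ attains its maximum on $[b]^2$ at a pair which omits $\alpha_3$. This says that $\alpha_3\in F(b\setminus\{\alpha_3\})$, so $A$ is not free.
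\end{proof}

\section{Set Mappings on Triples}

The same extension and the same coloring give the result of \cite{MS} on triples.

\begin{theorem}[{\cite[Theorem 5.2]{MS}}]
Under the hypotheses of Theorem \ref{main}, $\mathbb{P}_n$ forces that there is a set mapping $F\colon[\lambda]^3\to[\lambda]^{<\mu}$ without infinite free sets such that $F\{\alpha,\beta,\gamma\}$ lies in the interval $(\alpha,\beta)$ whenever $\alpha<\beta<\gamma$.
\end{theorem}

\begin{proof}
Put $F\{\alpha,\beta,\gamma\}=F_\Gamma(\{\alpha,\beta,\gamma\})\cap(\alpha,\beta)$. By Ramsey's theorem, any infinite $A\subseteq\lambda$ contains a sequence $\alpha_1<\alpha_2<\cdots$ which is homogeneous for the coloring used in Theorem \ref{four}. No $\rho\in\Gamma$ has type 3 on this sequence, since otherwise the ordinals $\rho\{\alpha_j,\alpha_{j+1}\}$ would be strictly decreasing. By Lemma \ref{types}, each $\rho\in\Gamma$ therefore attains its maximum on the pairs from $\{\alpha_1,\dots,\alpha_4\}$ at $\{\alpha_1,\alpha_4\}$ or at $\{\alpha_3,\alpha_4\}$. Hence $\alpha_2\in F\{\alpha_1,\alpha_3,\alpha_4\}$, and $A$ is not free.
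\end{proof}

\end{document}
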